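# Monochromatic sum-product patterns in the shifted primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every finite colouring of the shifted primes $\mathbb P-1$, some colour class contains $\{x,x+y,xy\}$ for arbitrarily large distinct integers $x,y$. This strengthens both Moreira's theorem that this pattern is partition regular in $\mathbb N$ and the theorem of Richter and Teräväinen that it occurs in $\mathbb P-1$. The sum may be replaced by any linear form with positive integer coefficients.

## 1. Introduction

Throughout, $\mathbb P$ is the set of primes. Moreira [12] proved that every finite colouring of $\mathbb N$ has a monochromatic set $\{x,x+y,xy\}$. Richter and Teräväinen [15] recently found this pattern in $\mathbb P-1$. The following theorem contains both statements.

**Theorem 1.1.** *In every finite colouring of $\mathbb P-1$, some colour class contains $\{x,x+y,xy\}$ for arbitrarily large distinct integers $x,y$.*

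In particular, the ternary quadratic equation $x^2+z=xs$ is partition regular over $\mathbb P-1$. Partition regularity over the shifted primes was known for linear systems [8, 9] and for diagonal equations in many variables [1]. The sum-product theorems in [12, 14, 17], and the announced proof of Hindman's conjecture [13], do not apply here: the colour they select could be the complement of $\mathbb P-1$. The argument of [15] handles the sum through the Gowers uniformity of the primes, which a colour class need not inherit. For geometric progressions in $\mathbb P-1$, see [16].

Positive relative density is not enough in Theorem 1.1. The set $\{p-1:p\equiv3\pmod 4\}$ has no such pattern, since $x\equiv x+y\equiv 2\pmod 4$ forces $4\mid xy$.

We prove Theorem 1.1 in the following more general form.

**Theorem 1.2 (Main result).** *Let $\alpha,\beta\in\mathbb N$. In every finite colouring of $\mathbb P-1$, some colour class contains $\{x,xy,\alpha x+\beta y\}$ for arbitrarily large distinct integers $x,y$.*

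Longer patterns follow by recolouring.

**Corollary 1.3.** *For every $h\ge2$ and every finite colouring of $\mathbb P-1$, there are arbitrarily large $y_1,\dots,y_h$ such that one colour class contains*
$$y_1\cdots y_i\quad(1\le i\le h)\qquad\text{and}\qquad y_1\cdots y_{i-1}+y_i\quad(2\le i\le h).$$

*Proof.* Fix $N$, and draw an arrow $x\to xy$ whenever $x,y>N$ and $\{x,x+y,xy\}$ is monochromatic. Suppose no directed path has $h$ vertices. Refine the colouring by the length of the longest path ending at each point. The two ends of every arrow then have different colours, contradicting Theorem 1.1. ∎

The uncoloured theorem in [15] allows any number of linear forms, whereas we obtain only one. Our solutions have $y$ much larger than $x$, and in that range a colouring by size can separate $x+y$ from $x+2y$. We also do not place $y$ itself in $\mathbb P-1$, which, as noted in [15], involves the parity problem. Our proof is unconditional and quotes only classical results.

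### 1.1. Main asymptotic result

Fix $\alpha,\beta$ and a partition $\mathbb P-1=C_1\cup\dots\cup C_r$. By Ramsey's theorem, choose $R$ so that every colouring of the triples in $\{1,\dots,R\}$ with $2^r$ colours has a homogeneous set of size $r+3$. Choose $1=\lambda_R>\dots>\lambda_1>0$, with each $\lambda_{j-1}\le\lambda_j/100$ sufficiently small in terms of $\lambda_j$. Implied constants may depend on all these numbers.

Let $\ell=10^4$ and let $P_0$ be the product of the first $\ell$ primes. For large $X$ put
$$L=\log X,\quad \mathcal L=\log L,\quad K=\lfloor L^{1/100}\rfloor,\quad w=\lfloor L^{1/50}\rfloor,\quad J=\lfloor L^{1/2}\rfloor,$$
$$W=w!,\quad W_*=W^w,\quad \mathcal D=P_0^{K-1},\quad z=X^{\lambda_1},\quad z_0=2^{\lfloor L/\mathcal L^2\rfloor}.$$
Then
$$\tau(\mathcal D)=K^\ell,\qquad \alpha\beta\mathcal D^5\mid W,\qquad W_*\le \exp(L^{1/20}),\qquad W/\varphi(W)\asymp\mathcal L .$$
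Let $\mathcal Q$ be the set of primes in $[z_0,2^{\lfloor L/\mathcal L\rfloor})$. These have size $X^{o(1)}$, and $V=\sum_{q\in\mathcal Q}1/q$ tends to infinity.

For $1\le j\le R$ define the set of rationals
$$\Gamma_j=\{W^ud:\ u\in\mathbb Z,\ 0\le u+4^{R+1-j}K<K,\ d\mid\mathcal D\}.$$
If $i<j<l$ and $(\gamma_i,\gamma_j,\gamma_l)\in\Gamma_i\times\Gamma_j\times\Gamma_l$, then $a=\gamma_j/\gamma_i$ and $b=\gamma_l/\gamma_j$ are multiples of $W$ with $ab\mid W_*$. Moreover,
$$a/b=W^vd/d',\qquad d,d'\mid\mathcal D^2,\qquad K\le v\ll K. \tag{1.1}$$
We write $v=v(a/b)$.

**Definition 1.4 (The random chain).** A *frame* consists of indices $2\le i_0<\dots<i_{r+1}\le R$ and an element $\gamma\in\Gamma_{i_0}$. Given a frame, put $\delta_t=\lambda_{i_t}$. For $1\le t\le r+1$, choose independently:

- $c_t$, uniformly in $\Gamma_{i_t}/\gamma$;
- $q_t\in\mathcal Q$, with $\Pr(q_t=q)=1/(Vq)$;
- $n_t$, with probability proportional to $1/n_t$, among the integers in $[X^{\delta_t/3},X^{2\delta_t}]$ that have no prime factor $\le w$ (if $t=1$) or no prime factor $\le z$ (if $t\ge2$).

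Set $m_t=\prod_{l\le t}q_ln_l$ and $x_t=c_tm_t$, so that $x_1\mid x_2\mid\dots\mid x_{r+1}$. Let $\mathcal T$ be the event that $n_1$ has at most $2V$ prime divisors in $\mathcal Q$.

We use the weights
$$\vartheta(n)=\frac L{\mathcal L}1_{\mathbb P}(\beta n+1),\qquad f_\nu(n)=\frac L{\mathcal L}1_{C_\nu}(\beta n).$$
Call $X$ *good* if no real character of conductor at most $\exp(L^{1/4})$ has an $L$-function vanishing in $(1-L^{-1/2},1)$.

**Theorem 1.5 (Main asymptotic result).** *For every sufficiently large good $X$ there are a frame, a colour $\nu$ and indices $s<t$ such that*
$$\mathbf E\,1_{\mathcal T}\,f_\nu(x_s)\,f_\nu(x_t)\,f_\nu(\alpha x_s+x_t/x_s)\gg1 .$$

Any nonzero term gives the pattern of Theorem 1.2 with $x=\beta x_s$ and $y=x_t/x_s$, and here $y>x>z$.

### 1.2. On the choice of $X$

To deduce Theorem 1.2 we need arbitrarily large good $X$. By the Landau–Page theorem, the $L$-functions of real primitive characters of conductor at most $Q$ have at most one zero in total in $(1-c_0/\log Q,1)$, where $c_0>0$ is absolute.

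Suppose a large $X$ is not good, because of a zero $1-\xi$. Put $L'=\xi^{-2}>L$. This zero equals $1-L'^{-1/2}$, and it is the unique exceptional zero for $Q=\exp(L'^{1/4})$. Hence $e^{L'}$ is good.

From now on $X\to\infty$ through good values. Two small constants $\varepsilon,\eta$ will appear. Terms $o(1)$ may depend on them, but implied constants do not unless indicated.

## 2. Outline of the proof

Fix a frame, indices $s<t$ and $f=f_\nu$. Write
$$a=c_s,\quad c=c_t,\quad b=c/a,\quad m=m_s,\quad n=m_t/m_s,\quad v=v(a/b),\quad k=k(m):=\lfloor\log_2m\rfloor .$$
With $f^{(b)}(n)=f(bn)$, the expectation in Theorem 1.5 is
$$S=\mathbf E\,1_{\mathcal T}f(am)f(cmn)f^{(b)}(n+\alpha am/b).$$
We simplify the last factor twice and then bound the result from below.

### 2.1. Step 1: Replacing the sum by a local average

Let $\Pi_{v,k}g(n)$ be the mean of $g$ on the *atom*
$$\{n'\equiv n\ (\mathrm{mod}\ W^v):\ \lfloor n'/2^k\rfloor=\lfloor n/2^k\rfloor\}.$$
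For parameters $(b,v,k)$ define
$$f^-=\Pi_{v+2,k-J}f^{(b)},\qquad f^\circ=\Pi_{v-1,k+J}f^{(b)},\qquad f^+=\Pi_{v-1,k+3J}f^{(b)},$$
and put $S^{(1)}=\mathbf E\,1_{\mathcal T}f(am)f(cmn)f^\circ(n)$.

**Proposition 2.1 (First main-term estimate).** $S=S^{(1)}+o(1)$.

The proof uses the device from [15] of moving divisors of $\mathcal D$ between $x$ and $y$ while keeping $xy$ fixed. We apply it separately to each range of Fourier frequencies.

### 2.2. Step 2: Passing to a trigonometric model

Let $\mathcal H=(\mathbb Z/W_*\mathbb Z)^\times\times\mathbb R_{>0}$, and write $|h|$ for the real coordinate of $h\in\mathcal H$. The Haar measure $dh$ is the product of the uniform probability measure and $d\log|h|$. Positive integers coprime to $W$ embed diagonally in $\mathcal H$. The local averages above depend only on a residue class and an interval, so we also regard them as functions on $\mathcal H$.

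A *cell* is a set $\{h\equiv\rho\ (\mathrm{mod}\ W^{v-1}),\ 2^j\le|h|<2^{j+1}\}$. All parameters that we use satisfy
$$b\mid W_*,\qquad K\le v\ll K,\qquad 2^k\ge z^{10},\qquad 2^{2k}\le 2^j\le X^4. \tag{2.1}$$

**Definition 2.2 (The model).** On a cell, write $|h|=2^{j+\sigma}$ and view $f^\circ$ as a function of $\sigma\in\mathbb R/\mathbb Z$. Let $\mu$ be the uniform probability density on the Bohr set
$$\mathcal B=\{\sigma:\ \|\xi\sigma\|\le\varepsilon\text{ for all }\xi\in\mathbb Z\text{ with }|\widehat{f^\circ}(\xi)|\ge\varepsilon\}.$$
Let $\mathcal F$ be the Fejér kernel with $\widehat{\mathcal F}(\xi)=\max(0,1-|\xi|/\Xi)$, where $\Xi=2^{j-k-2J}$. On this cell define
$$\widetilde f=\widetilde f_{b,v,k}=f^\circ*\mu*\mu*\mathcal F .$$

Put $S^{(2)}=\mathbf E\,1_{\mathcal T}f(am)f(cmn)\widetilde f(n)$.

**Proposition 2.3 (Second main-term estimate).** $|S^{(1)}-S^{(2)}|\ll\varepsilon^{1/8}+o(1)$.

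The Bohr set smoothing follows Green [2]. The proof moves the prime $q_t$ between $x$ and $y$, as in Kátai's orthogonality criterion [7]. Related averaging is used for $\{x+y,xy\}$ in [4, 14].

### 2.3. Step 3: Bounding the simplified main term

**Proposition 2.4 (Last main-term estimate).** *For every $\varepsilon>0$ and every good $X$ that is large in terms of $\varepsilon$, there are a frame, a colour and indices $s<t$ with $S^{(2)}\gg1$. The implied constant is independent of $\varepsilon$.*

Here we apply Ramsey's theorem to the models, in the spirit of Green and Sanders [3]; see also [13]. We then realise the resulting configuration by a chain of shifted primes. The three propositions give Theorem 1.5 once $\varepsilon$ is small enough.

## 3. Preparatory results

### 3.1. Sieve bounds

As in the $W$-trick of [2, 5], the factor $W$ removes local irregularities. Our $w$ is large enough to make all singular series bounded.

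**Lemma 3.1.** *Take $h\le4$ nonconstant integer affine-linear forms with distinct roots and coefficients of size $X^{O(1)}$. Let $I$ be an interval with $|I|\ge z^{1/2}$. In any class modulo $W_*$, the number of $n\in I$ at which none of the forms has a prime factor in $(w,z]$ is*
$$\ll \frac{|I|}{W_*}\Big(\frac{\mathcal L}L\Big)^h .$$

*Proof.* Modulo each prime in $(w,z]$ we exclude $h$ classes, unless the prime divides a certain nonzero integer $D$ of size $X^{O(1)}$. For any such integer,
$$\sum_{p\mid D,\ p>w}\frac1p\le\sum_{w<p\le L}\frac1p+O(1)\ll1. \tag{3.1}$$
The upper bound sieve [6, Chapter 6] gives the claim. ∎

In particular, under (2.1) the functions $f^-,f^\circ,f^+,\widetilde f$ take values in $[0,B]$ for a constant $B$. Summing over dyadic intervals and reduced classes also gives, for positive integers $x,x'\le X^4$,
$$\mathbf E\,\vartheta(xn_t)\ll1,\qquad \mathbf E\,\vartheta(xn_t)\vartheta(x'n_t)\ll1+L1_{x=x'}. \tag{3.2}$$

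**Lemma 3.2.** *We have $\Pr(\mathcal T)=1-o(1)$ and*
$$\Pr(m_t=m,\ \mathcal T)\ll\frac{\mathcal L}{Lm}.$$
*Any subproduct of the variables $q_l,n_l$ equals $m$ with probability $\ll L^{O(1)}/m$. If it omits $n_1$, this probability is $\ll1/m$.*

*Proof.* The number of prime divisors of $n_1$ in $\mathcal Q$ has mean $V+o(1)$ and variance $O(V)$. Chebyshev's inequality gives the first claim.

On their supports, $\Pr(n_1=n)\asymp\mathcal L/(Ln)$ and $\Pr(n_l=n)\asymp1/n$ for $l\ge2$. Given the product $m$, there are $O(1)$ choices for the $n_l$ with $l\ge2$, since $m$ has $O(1)$ prime factors above $z$. For each $q_l$ there are $O(L)$ choices in general, $O(V)$ choices on $\mathcal T$, and $O(1)$ choices if $n_1$ is omitted. The remaining claims follow. ∎

### 3.2. Primes in progressions with an archimedean twist

**Lemma 3.3.** *Let $X$ be good and $Q_0=\exp(L^{1/4})$. Below, $I$ denotes a subinterval of $[Z,2Z]$.*

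(i) *If $\chi$ has modulus at most $Q_0$, $z_0\le Z\le X^4$ and $|T|\le X^{20}$, then*
$$\sum_{n\in I}\Lambda(n)\chi(n)n^{iT}=1_{\chi=\chi_0}\int_I\xi^{iT}d\xi+O\big(Z\exp(-L^{0.32})\big).$$

(ii) *For $0<\delta\le1$ define*
$$\mathcal E(q)=\sup\frac1Z\Big|\sum_{\substack{p\in I\\p\equiv\rho\ (q)}}(p-1)^{iT}\log p-\frac1{\varphi(q)}\int_I(\xi-1)^{iT}d\xi\Big|,$$
*where the supremum is over $(\rho,q)=1$, $X^\delta\le Z\le X^4$, $I$ and $|T|\le X^5$. There is $\kappa=\kappa(\delta)>0$ such that*
$$\sum_{q\le X^\kappa}\tau(q)\mathcal E(q)\ll_\delta\exp(-L^{1/5}).$$

*Proof.* The Vinogradov–Korobov theorem [11, Chapter 9] states that, for $\chi$ modulo $q$, the function $L(\sigma+it,\chi)$ has no zeros with
$$1-\sigma\le \frac{c_0}{\log q+\log^{2/3}(|t|+16)(\log\log(|t|+16))^{1/3}},$$
apart from a possible real zero when $\chi$ is real. Since $X$ is good, the characters in (i) have no zeros with $\sigma\ge1-2L^{-0.67}$ and $|t|\le2X^{20}$. Apply Perron's formula with height of order $\exp(L^{0.325})$ and move to $\sigma=1-L^{-0.67}$, where the logarithmic derivative is $L^{O(1)}$. This proves (i).

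For (ii), we may fix $Z$ at a cost of $O(L)$ and include prime powers. For primitive $\chi$ put
$$E(\chi)=\sup_{I,T}\frac1Z\Big|\sum_{n\in I}\Lambda(n)\chi(n)(n-1)^{iT}-1_{\chi=1}\int_I(\xi-1)^{iT}d\xi\Big|.$$
Expanding in characters reduces the problem to bounding
$$L^{O(1)}\sum_{\operatorname{cond}\chi\le X^\kappa}(\operatorname{cond}\chi)^{-1/2}E(\chi). \tag{3.3}$$

We use two classical tools. First, Vaughan's identity [6, Chapter 13] splits a sum over $\Lambda$ into $L^{O(1)}$ sums over $mn$, with $m\asymp M$, $n\asymp Y$, $MY\asymp Z$ and coefficients $O(L\tau(\cdot))$. In a Type I sum, $Y\gg Z^{1/3}$ and the coefficient of $n$ is $1$ or $\log n$. In a Type II sum, $M,Y\gg Z^{1/3}$.

Second, van der Corput's derivative tests [18, Theorems 5.9 and 5.13] give
$$\sum_{n\in I'}e(\psi(n))\ll Y(F^{-1/2}+X^{-\kappa_0}),\qquad \kappa_0=\kappa_0(\delta)\in(0,\delta/3). \tag{3.4}$$
This holds when $I'\subset[Y,2Y]$, $Y\ge X^{\delta/4}$, $F\le X^6$ and $|\psi^{(j)}|\asymp_jFY^{-j}$ for every $j\ge2$. Indeed, use $j=2$ if $F\le Y^{3/2}$, and otherwise choose $j$ with $Y^{-3/2}\le FY^{-j}\le Y^{-1/2}$.

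*Large twists.* If $U=|T|/Z\ge1$, then uniformly in real $\theta$,
$$\sum_{n\in I}\Lambda(n)e(\theta n)(n-1)^{iT}\ll ZL^{O(1)}(U^{-1/4}+X^{-\kappa_0/2}). \tag{3.5}$$
For Type I sums, apply (3.4) with $F=|T|$. For Type II sums, Cauchy–Schwarz leads to the phases
$$\theta(m-m')n+\frac T{2\pi}\log\frac{mn-1}{m'n-1}.$$
For $m\ne m'$ these satisfy (3.4) with $F=U|m-m'|/M$, and summing gives (3.5). By Gauss sums, (3.5) also holds with a primitive $\chi(n)$ in place of $e(\theta n)$, at the cost of a factor $(\operatorname{cond}\chi)^{1/2}$.

*Small conductors.* Suppose $\operatorname{cond}\chi\le Q_0$. If $U\ge\exp(L^{0.3})$, use (3.5); the integral is then $O(Z/|T|)$. Otherwise use (i) and partial summation, as $(1-1/n)^{iT}$ has variation $O(U)$ on $I$. In both cases $E(\chi)\ll\exp(-L^{0.29})$. This is acceptable in (3.3).

*Large conductors.* For the at most $X^{2\kappa}$ remaining characters, it suffices to show $\sum_\chi E(\chi)\ll L^{O(1)}$. Choose $I_\chi,T_\chi$ nearly attaining each supremum. By (3.5), we may discard those with $|T_\chi|\ge ZX^{20\kappa}$.

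If $\kappa$ is small, every nonprincipal $\chi$ of modulus at most $X^{2\kappa}$ satisfies
$$\sum_{n\in I'}\chi(n)n^{it}\ll YX^{-100\kappa}\qquad(|t|\le X^6), \tag{3.6}$$
with $I',Y$ as in (3.4). For $|t|\le Y^{1/2}$ this follows by partial summation. For larger $|t|$, expand $\chi$ in additive characters and use (3.4). By (3.6) and partial summation, the Type I sums are negligible.

In a Type II sum with coefficients $a_m,b_n$, cut each range into about $X^{30\kappa}$ equal intervals. On all but a proportion $O(X^{-30\kappa})$ of the resulting boxes $I_1\times I_2$, the function $(1-1/mn)^{iT_\chi}1_{I_\chi}(mn)$ is constant up to $O(X^{-10\kappa})$. The errors are negligible even after summing over $\chi$.

By (3.6), the Gram matrix of the functions $\chi(m)m^{iT_\chi}$ on $I_1$ has absolute row sums $O(|I_1|)$. Hence
$$\sum_\chi\Big|\sum_{m\in I_1}a_m\chi(m)m^{iT_\chi}\Big|^2\ll|I_1|\sum_{m\in I_1}|a_m|^2,$$
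and likewise on $I_2$. Cauchy–Schwarz in $\chi$ and then over the boxes bounds the total by $O((MY)^{1/2}\|a\|_2\|b\|_2)\ll ZL^{O(1)}$, as required. ∎

### 3.3. Stability of local averages

Let $\mathcal K=\{k:z^{10}\le2^k\le X^{3\delta_s}\}$ and $\mathcal J=\{j:X^{\delta_t/5}\le2^j\le X^4\}$. Define
$$\Delta^2=\Delta(b,v,k,j)^2=2^{-j}\sum_{2^j\le n<2^{j+2}}|f^-(n)-f^+(n)|^2 .$$
The three partitions are nested, so the corresponding norms of $f^--f^\circ$ and $f^\circ-f^+$ are at most $\Delta$.

The pair $(b,v)$ determines the exponents of $W$ in $a$ and $c$. Each of its values therefore has probability at most $K^{-\ell-2}$.

**Lemma 3.4.** *For each $j\in\mathcal J$, summing over the possible values of $(b,v)$,*
$$\frac1{K^{\ell+2}L}\sum_{(b,v)}\sum_{k\in\mathcal K}\Delta^2\ll\frac1K .$$

*Proof.* Fix $b$, and let $E(v,k)=2^{-j}\sum_{2^j\le n<2^{j+2}}|\Pi_{v,k}f^{(b)}(n)|^2\ll1$. By Pythagoras,
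$$\Delta^2=E(v+2,k-J)-E(v-1,k+3J).$$
Summing over an interval of $O(K)$ values of $v$ and over $k\in\mathcal K$ leaves $O(L+KJ)=O(L)$ terms. There are $O(K^{\ell+1})$ values of $b$. ∎

### 3.4. Properties of the model

**Lemma 3.5.** *On every cell the following hold.*

(i) *We have $\widetilde f(h)=\sum_Tb_T|h|^{iT}$, with $|T|\le X^4$ and $\sum_T|b_T|\ll_\varepsilon1$. Also $|d\widetilde f/d\sigma|\ll\Xi$.*

(ii) *Every Fourier coefficient of $f^\circ-\widetilde f$ is $\ll\varepsilon+2^{-J}+\|f^\circ-f^+\|_{L^2(d\sigma)}$.*

(iii) *For fixed $\eta>0$ and large $X$,*
$$\sum_{n\in\mathrm{cell}}\frac{f(bn)}n1_{\widetilde f(n)\le4\eta}\ll\eta W^{1-v}.$$

*Proof.* By Parseval, $\mathcal B$ is defined by $O(\varepsilon^{-2})$ frequencies. Thus $|\mathcal B|\gg_\varepsilon1$ by pigeonholing, and $\sum_\xi\widehat\mu(\xi)^2=1/|\mathcal B|\ll_\varepsilon1$. Together with Bernstein's inequality, this gives (i).

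For (ii), the coefficient at $\xi$ has absolute value at most
$$|\widehat{f^\circ}(\xi)|\,|1-\widehat\mu(\xi)^2|+|\widehat{f^\circ}(\xi)|\min(1,|\xi|/\Xi).$$
The first term is $O(\varepsilon)$. In the second, replacing $f^\circ$ by $f^+$ costs at most $\|f^\circ-f^+\|_2$. The function $f^+$ has $2^{-J}\Xi$ steps, so $|\xi\widehat{f^+}(\xi)|\ll2^{-J}\Xi$. This proves (ii).

By (i), $\widetilde f$ varies by $O(2^{-J})$ on the interval underlying each atom of $f^\circ$. So the sum in (iii) is $\ll W^{1-v}\int g\,d\sigma$, where $g=f^\circ1_{\widetilde f\le5\eta}$. The kernel $\mu*\mu*\mathcal F$ is a probability density with nonnegative Fourier coefficients. Therefore
$$\Big(\int g\Big)^2\le\int g\cdot(g*\mu*\mu*\mathcal F)\le\int g\widetilde f\le5\eta\int g ,$$
and $\int g\le5\eta$. ∎

## 4. Proof of first main estimate

The shift $\alpha am/b$ is a multiple of $W^{v-1}$ and is at most $2^{k+J/2}$. By Lemma 3.2, $f^\circ(n+\alpha am/b)=f^\circ(n)$ outside an event of probability $O(L2^{-J/2})$. This event contributes $o(1)$.

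Condition on the exponents of $W$ in $a$ and $c$. This fixes $v$, and leaves $a$ and $c$ parametrised by independent uniform divisors of $\mathcal D$. Fix $M=2^k$ and $N=2^j$, with $k\in\mathcal K$ and $j\in\mathcal J$. For $m\in[M,2M)$ put
$$A(a,m)=\frac{LM}{\mathcal L}\Pr(m_s=m,\mathcal T)f(am),$$
$$F_{c,m}(n)=LN\Pr(m_t/m_s=n)f(cmn)1_{[N,2N)}(n).$$
By Lemma 3.2, $A(a,m)\ll\vartheta(am)$ and $F_{c,m}\ll L^2$. Let $g_b=(f^{(b)}-f^\circ)1_{[N,4N)}$.

In this section, $\mathbf E_m$ is the uniform average on $[M,2M)$, and $\widehat g(\theta)=\sum_n g(n)e(-\theta n)$. By Parseval,
$$S-S^{(1)}=\frac{\mathcal L}{L^2}\sum_{k\in\mathcal K}\sum_{j\in\mathcal J}\mathbf E\,I(\mathbb R/\mathbb Z)+o(1), \tag{4.1}$$
where the expectation is over the conditioned exponents and
$$I(\mathfrak N)=\frac1N\int_{\mathfrak N}\mathbf E_{c,m}\overline{\widehat F_{c,m}(\theta)}\ \mathbf E_aA(a,m)\widehat g_{c/a}(\theta)e(\alpha\theta a^2m/c)\,d\theta .$$
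For $w\le Q\le e^{2K}$ define
$$\mathfrak M(Q)=\{\theta:\ \|qW^{v+1}\theta\|\le4W^2/M\text{ for some }1\le q\le Q\}.$$
The first lemma below gains a large power of $\log Q$ outside this set. The second loses only a fixed smaller power inside it.

**Lemma 4.1.** *Let $G$ be a function on the $O(K^\ell)$ possible values of $b$, and put $\|G\|^2=K^{-\ell}\sum_b|G(b)|^2$. Then*
$$\mathbf E_{c,m}\big|\mathbf E_aA(a,m)G(c/a)e(\alpha\theta a^2m/c)\big|^2\ll\|G\|^2 .$$
*If $\theta\notin\mathfrak M(Q)$, the bound improves to $(\log Q)^{-\ell/8}\|G\|^2$.*

*Proof.* Put $\Psi(m)=A(a,m)A(a',m)$ and $\psi_{a,a'}(\xi)=\mathbf E_m\Psi(m)e(\xi m)$. The left side equals
$$\mathbf E_{a,a',c}\,G(c/a)\overline{G(c/a')}\,\psi_{a,a'}\big(\alpha\theta(a^2-a'^2)/c\big).$$
The terms $a=a'$ contribute $O(L^2K^{-\ell}\|G\|^2)$, which is acceptable.

Let $a\ne a'$. Lemma 3.1 with four forms gives $\Psi*\Psi\ll M$. Cut $\mathbb R/\mathbb Z$ into $M$ equal arcs $\mathfrak a_i$. The additive large sieve [6, Chapter 7], applied to $\Psi*\Psi$, gives
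$$\sum_i\sup_{\mathfrak a_i}|\psi_{a,a'}|^4\ll M^{-3}\|\Psi*\Psi\|_2^2\ll1.$$
Let $p_i$ be the proportion of $c$ for which $\alpha\theta(a^2-a'^2)/c\in\mathfrak a_i$. The mean over $c$ of $|\psi_{a,a'}|^2$ at these points is then $\ll(\sum_ip_i^2)^{1/2}$.

Also $\mathbf E_{a,a',c}|G(c/a)G(c/a')|^2\le\|G\|^4$. By Cauchy–Schwarz, the terms $a\ne a'$ contribute $O(\zeta^{1/4}\|G\|^2)$, where $\zeta$ is the proportion of $(a,a',c,c')$ satisfying
$$\|\alpha\theta(a^2-a'^2)(1/c-1/c')\|\le1/M. \tag{4.2}$$
This proves the first claim. For the second, we show that $\zeta\ll(\log Q)^{-\ell/2}$ when $\theta\notin\mathfrak M(Q)$.

Identify the divisors of $\mathcal D$ with their exponent vectors in $[0,K)^\ell$. Partition this cube into boxes with sides between $H$ and $2H$, where $H=\lfloor\log Q/(6\log P_0)\rfloor$. Fix $a',c'$, and view (4.2) as a bipartite graph between one box of values of $a$ and one box of values of $c$.

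If this graph has a four-cycle, taking an alternating sum gives
$$\|\alpha\theta(a_1^2-a_2^2)(1/c_1-1/c_2)\|\le4/M,$$
with $a_1\ne a_2$ in the first box and $c_1\ne c_2$ in the second. By (1.1), the multiplier of $\theta$ is $\pm\alpha qW^vd/d'$, where $1\le q\le P_0^{6H}\le Q$, $d\mid\mathcal D^2$ and $d'\mid\mathcal D^5$. Multiplying by the integer $Wd'/(\alpha d)\le W^2$ gives $\theta\in\mathfrak M(Q)$, a contradiction.

Thus any two vertices have at most one common neighbour. Both parts have size $\asymp H^\ell$, so Cauchy–Schwarz bounds the edge density by $O(H^{-\ell/2})$. Averaging over the boxes and over $a',c'$ finishes the proof. ∎

**Lemma 4.2.** *For $w\le Q\le e^{2K}$,*
$$\frac1N\int_{\mathfrak M(Q)}|\widehat F_{c,m}|^2\ll(\log Q)^{12},\qquad\frac1N\int_{\mathfrak M(Q)}|\widehat g_b|^2\ll(\log Q)^6 .$$

*Proof.* Parseval handles the bounded part $f^\circ$ of $g_b$. So let $F=f^{(b)}1_{[N,4N)}$ and $h=1$, or let $F=F_{c,m}$ and $h=2$. In either case $F\ll L^h$.

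For each prime $Q<p<z_0$, the support of $F$ avoids $\omega(p)\le h$ residue classes, with $\omega(p)=h$ unless $p\mid m$. By (3.1),
$$\Omega:=\prod_{Q<p<z_0}\Big(1-\frac{\omega(p)}p\Big)\ll\Big(\frac{\mathcal L^2\log Q}L\Big)^h .$$
The upper bound sieve gives $\|F\|_2^2\ll L^{2h}\Omega N$.

For squarefree $d$ composed of these primes, Montgomery's inequality [10] states that
$$\sum_{\substack{\rho\bmod d\\(\rho,d)=1}}|\widehat F(\theta+\rho/d)|^2\ge H(d)|\widehat F(\theta)|^2,\qquad H(d)=\prod_{p\mid d}\frac{\omega(p)}{p-\omega(p)} .$$
The weights $\Omega H(d)$ form a probability measure under which $\log d$ has mean at most $3\log z_0$. Hence $\sum_{d\le z_0^6}H(d)\ge1/(2\Omega)$.

The translates $\mathfrak M(Q)+\rho/d$ with $d\le z_0^6$ are disjoint. Indeed, an overlap would give $q,q'\le Q$ with
$$z_0^{-12}\le\|qq'W^{v+1}(\rho/d-\rho'/d')\|\le8QW^2/M,$$
which is false because $M\ge z^{10}$. Integrating Montgomery's inequality and summing over $d$ now yields
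$$\int_{\mathfrak M(Q)}|\widehat F|^2\le2\Omega\|F\|_2^2\ll N(\mathcal L^2\log Q)^{2h}.$$
Finally, $\mathcal L\ll\log Q$. ∎

*Proof of Proposition 2.1.* Let $Q_i=w^{2^i}$ for $i\ge0$, stopping at the first value $Q_*\ge e^K$. Cauchy–Schwarz and the two lemmas give
$$I\big(\mathfrak M(Q_{i+1})\setminus\mathfrak M(Q_i)\big)\ll(\log Q_i)^{9-\ell/16}.$$
These terms sum to $O(\mathcal L^{-2})$. Outside $\mathfrak M(Q_*)$, use Parseval in place of Lemma 4.2. The contribution is $O(L^3K^{-\ell/16})=O(1/L)$.

It remains to treat $\mathfrak M(w)$, on which $\|W^{v+2}\theta\|\le4W^3/M$. The function $(f^{(b)}-f^-)1_{[N,4N)}$ sums to zero on every atom of $f^-$. Taking partial sums in residue classes, we can write it as $H(n)-H(n-W^{v+2})$, where $H$ is supported on $[N,4N)$ and $|H|\ll LM2^{-J}$. Consequently
$$\frac1N\int_{\mathfrak M(w)}|\widehat g_b|^2\ll\Delta^2+(W^3L2^{-J})^2 .$$
The two lemmas then give
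$$|I(\mathfrak M(w))|^2\ll\mathcal L^{12}\Big(K^{-\ell}\sum_b\Delta^2+2^{-J}\Big).$$
By Lemma 3.4, this contributes $O(\mathcal L^7K^{-1/2})$ to (4.1). The other regions contribute $O(1/\mathcal L)$. ∎

## 5. Proof of second main estimate

**Lemma 5.1.** *Let $U,U'$ be measurable functions bounded by $B$ and supported on $[0,1)$ and $[-1,1]$, respectively. Suppose $U$ has total variation at most $X^5$ and $|\widehat U(\xi)|\le\zeta$ for all $\xi\in\mathbb Z$. Let $q$ have the law of $q_t$, conditioned on $\lfloor\log_2q\rfloor$ and on its class modulo $W_*$. Then*
$$\mathbf E_q\Big|\int U(\sigma)U'(\sigma-\{\log_2q\})\,d\sigma\Big|\ll\zeta^{1/4}+o(1).$$

*Proof.* Expand $U$ in its Fourier series on $[0,1)$. Hölder's inequality gives, for all real $\xi$,
$$|\widehat U(\xi)|\ll\sum_{l\in\mathbb Z}\frac{|\widehat U(l)|}{1+|l-\xi|}\ll\zeta^{1/2}.$$
By Lemma 3.3(i) and partial summation, $|\mathbf E_qq^{iT}|\ll(1+|T|)^{-1}+o(1)$ uniformly for $|T|\le X^{20}$.

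Apply Plancherel's theorem to the integral in the statement. Frequencies above $X^{11}$ contribute $o(1)$, by the variation bound. Put $H=|\widehat U\widehat{U'}|$, so that $\|H\|_1\ll1$ and $\|H\|_2\ll\zeta^{1/2}$. The mean square of the integral is
$$\ll\iint\frac{H(\xi)H(\xi')}{1+|\xi-\xi'|}\,d\xi\,d\xi'+o(1)\ll\|H\|_1\|H\|_2+o(1)\ll\zeta^{1/2}+o(1).\qquad∎$$

*Proof of Proposition 2.3.* Let $G_{a,c,k}=f^\circ-\widetilde f$, with parameters $(c/a,v(a^2/c),k)$. In this section put
$$A(a,m)=\frac{Lm}{\mathcal L}\Pr(m_s=m,\mathcal T)f(am)\ll\vartheta(am).$$
This vanishes unless $(m,W)=1$ and $k(m)\in\mathcal K$. Write $n=qn'$ with $q=q_t$.

We first replace $n'$ by a continuous variable. Partition $\mathcal H$ into boxes $\{\rho\}\times[iz,(i+1)z)$, and choose $h$ by Haar measure in the box containing $n'$. By Lemma 3.5(i), $G_{a,c,k}(qn')=G_{a,c,k}(qh)+O(1/z)$ unless $n$ is within $z^2$ of a multiple of $2^{k+J}$. That event has probability $O(1/z)$. So the replacement costs $o(1)$.

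For every box $\mathfrak B$ and positive integer $x\le X^4$,
$$\mathbf E\,\vartheta(xn')1_{n'\in\mathfrak B}\ll\frac1L\int_{\mathfrak B}dh. \tag{5.1}$$
To see this, condition on $q_{s+1},\dots,q_{t-1}$. Then $n''=n_{s+1}\cdots n_t$ lies in one class modulo $W_*$ and in an interval of length at least $z^{1/2}$. Apply Lemma 3.2, and Lemma 3.1 to the forms $n''$ and $\beta xq_{s+1}\cdots q_{t-1}n''+1$.

Now group terms according to $m^*=mq$, and let $\mathcal H_0=\{X^{\delta_t/4}\le|h|\le X^{3\delta_t}\}$. By (5.1) and Cauchy–Schwarz,
$$|S^{(1)}-S^{(2)}|^2\ll o(1)+\mathbf E_c\sum_{m^*}\frac{\mathcal L}{L^2m^*}\int_{\mathcal H_0}\Big|\frac1V\sum_{\substack{q\in\mathcal Q\\q\mid m^*}}\mathbf E_aA(a,m^*/q)G_{a,c,k(m^*/q)}(qh)\Big|^2dh .$$
Expand the square, with variables $(a,q)$ and $(a',q')$. By Lemma 3.1, the terms $q=q'$ contribute $O(V^{-1}(1+LK^{-\ell}))=o(1)$.

For $q\ne q'$, write $m^*=qq'm'$, $k=k(q'm')$ and $k'=k(qm')$. Then
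$$|k'-k-k(q)+k(q')|\le1. \tag{5.2}$$
Since $aq'\ne a'q$, Lemma 3.1 gives, for each $k$,
$$\sum_{m':\,k(q'm')=k}\frac{\mathcal L}{Lm'}A(a,q'm')A(a',qm')\ll\frac1L .$$
The terms $q\ne q'$ therefore contribute
$$\ll\mathbf E_{a,a',c,q,q'}\frac1{L^2}\sum_{k,k'}\Big|\int_{\mathcal H_0}G_{a,c,k}(qh)G_{a',c,k'}(q'h)\,dh\Big|, \tag{5.3}$$
where $k,k'\in\mathcal K$ satisfy (5.2), and $q,q'$ are independent copies of $q_t$.

Fix $a,a',c,q'$, and condition on $k(q)$ and the class of $q$ modulo $W_*$. The range of $(k,k')$ is then fixed. Split the integral according to the class $\rho$ of $qh$ modulo $W_*$ and to $j=\lfloor\log_2|qh|\rfloor\in\mathcal J$. Each piece is $(\log2)/\varphi(W_*)$ times an integral as in Lemma 5.1, with $U(\sigma)=G_{a,c,k}(\rho,2^{j+\sigma})$ and with $U'$ independent of $q$.

By Lemma 3.5(ii), we may take $\zeta\ll\varepsilon+2^{-J}+\|f^\circ-f^+\|_{L^2(d\sigma)}$. The mean square of the last term over reduced classes $\rho$ is $O(\mathcal L\Delta^2)$. Lemma 3.4 and Hölder's inequality show that (5.3) is $O(\varepsilon^{1/4})+o(1)$. ∎

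## 6. Proof of last main estimate

Let $\eta>0$ be a small constant. It will be chosen independently of $\varepsilon$.

### 6.1. Choosing the frame

For $1\le j\le R$, independently choose $\gamma_j$ uniformly in $\Gamma_j$, and $h_j\in\mathcal H$ by normalised Haar measure on $X^{\lambda_j}\le|h_j|\le X^{2\lambda_j}$. For $i<j<l$, let $\Theta_\nu(i,j,l)$ be the value at $h_l/h_j$ of the model of $f_\nu$ with parameters
$$b=\gamma_l/\gamma_j,\qquad v=v\big(\gamma_j^2/(\gamma_i\gamma_l)\big),\qquad k=\lfloor\log_2|h_j/h_i|\rfloor .$$
Colour the triple $(i,j,l)$ by the set $\{\nu:\Theta_\nu(i,j,l)\ge3\eta\}$.

By the choice of $R$, there are indices $i_{-1}<i_0<\dots<i_{r+1}$ and a set $\mathcal S$ such that, with probability at least $2^{-R-r}$, all triples of these indices have colour $\mathcal S$. Fix $(\gamma_j,h_j)$ for $j=i_{-1},i_0$ so that this bound holds conditionally. Our frame consists of $i_0,\dots,i_{r+1}$ and $\gamma=\gamma_{i_0}$.

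Put $c_t=\gamma_{i_t}/\gamma$ and $\xi_t=h_{i_t}/h_{i_{t-1}}$. The quantities
$$\Theta_\nu^t=\Theta_\nu(i_{-1},i_0,i_t),\qquad\Theta_\nu^{s,t}=\Theta_\nu(i_0,i_s,i_t)$$
are functions of the $c_l$ and $\xi_l$. We evaluate the same functions on the random chain by substituting $\xi_l=q_ln_l$. Then $\Theta_\nu^{s,t}$ is exactly the factor $\widetilde f(n)$ in $S^{(2)}$. Also, $\Theta_\nu^t$ is the value at $m_t$ of a model with $b=c_t$, whose other parameters are determined by $c_t$ and the fixed data.

Let $\mathcal G$ be the condition that all these quantities are at least $2\eta$ for $\nu\in\mathcal S$, and at most $4\eta$ for $\nu\notin\mathcal S$. By the Weierstrass theorem, there is a polynomial $\Phi$ in these quantities, of degree and coefficients $O_\eta(1)$, with the following properties when all its arguments lie in $[0,B]$:

- $0\le\Phi\le2$;
- $\Phi\ge1$ if the arguments are at least $3\eta$ for $\nu\in\mathcal S$ and at most $3\eta$ for $\nu\notin\mathcal S$;
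- $\Phi\le\eta$ outside $\mathcal G$.

### 6.2. Chains of shifted primes

Write $\mathcal W=\prod_{t=1}^{r+1}\vartheta(x_t)$.

**Lemma 6.1.** *For large $X$ we have $\mathbf E\,\Phi\mathcal W\gg1$, with a constant independent of $\varepsilon$ and $\eta$.*

*Proof.* Let $\mathcal H_l=\{X^{\delta_l/3}\le|h|\le X^{2\delta_l}\}$. Define $Y_t$ as $\mathbf E\,\Phi\prod_{l\le t}\vartheta(x_l)$, except that each $n_l$ with $l>t$ is replaced by a point of $\mathcal H_l$ and integrated against $dh/L$.

In Section 6.1, the vector $(\xi_1,\dots,\xi_{r+1})$ has Haar density $O(L^{-r-1})$. Its support lies in $\prod_lq_l\mathcal H_l$ for every choice of the $q_l$. Hence $Y_0\gg1$. It suffices to prove $Y_t\ge c_0Y_{t-1}-o(1)$ for a constant $c_0>0$.

Fix all variables except $n_t$, and put $D=\beta c_tq_tm_{t-1}$, with $m_0=1$. The variable $n_t$ enters each model either through its argument or through $k$. By Lemma 3.5(i), on each class modulo $W_*$ and each of $O(L)$ intervals we have
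$$\Phi(n_t)=\sum_Tb_Tn_t^{iT},\qquad|T|\le X^5,\qquad\sum_T|b_T|\ll_{\varepsilon,\eta}1.$$
Take $\mathcal E$ from Lemma 3.3 with $\delta=\delta_t/3$. For squarefree $d$ coprime to $W$, partial summation gives
$$\sum_{\substack{n\in\mathcal H_t,\ d\mid n\\Dn+1\in\mathbb P}}\frac{\log(Dn+1)}n\Phi(n)=\frac{\varphi(W)}W\frac D{\varphi(Dd)}\int_{\mathcal H_t}\Phi\,dh+O_{\varepsilon,\eta}\big(LW_*D\,\mathcal E(DdW_*)\big). \tag{6.1}$$
Here $W\mid D$ ensures that all the progressions modulo $DdW_*$ are reduced, and that $\varphi(DdW_*)=W_*\varphi(Dd)$. It also gives $\varphi(W)D/(W\varphi(D))\ge1$.

For $t=1$, use only $d=1$. For $t\ge2$, sift the nonnegative sequence in (6.1) by the primes in $(w,z]$. Its density function $\varphi(D)/\varphi(Dd)$ is multiplicative and lies between $1/p$ and $1/(p-1)$ at a prime $p$. The fundamental lemma [6, Lemma 6.3] supplies lower sieve weights bounded by $1$ and supported on $d\le z^C$, with $C$ absolute, whose main term is $\gg(\mathcal L/L)\int\Phi\,dh$.

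In both cases, inserting the law of $n_t$ gives
$$\mathbf E_{n_t}\vartheta(x_t)\Phi\ge\frac{c_0}L\int_{\mathcal H_t}\Phi\,dh-O_{\varepsilon,\eta}\Big(LW_*D\sum_d\mathcal E(DdW_*)\Big).$$
The moduli are $X^{o(1)}$ if $t=1$, and at most $X^{(C+3)\delta_{t-1}}$ otherwise. By the choice of the $\lambda_j$, they are at most $X^{\kappa(\delta_t/3)}$.

By Lemma 3.2, each value of $D$ has probability $\ll W_*L^{O(1)}/D$. The earlier prime weights are at most $L^r$. So the averaged error is
$$\ll_{\varepsilon,\eta}W_*^2L^{O(1)}\sum_{q\le X^\kappa}\tau(q)\mathcal E(q)=o(1).\qquad∎$$

The next lemma lets us remove unwanted primality conditions.

**Lemma 6.2.** *We have $\mathbf E\,\mathcal W\ll1$. Let $\mathcal I\subset\{1,\dots,r+1\}$, and let $E$ be an event that does not depend on the $c_t$ with $t\notin\mathcal I$. Then*
$$\mathbf E\,1_E\mathcal W\ll\Big(\mathbf E\,1_E\prod_{t\in\mathcal I}\vartheta(x_t)\Big)^{1/2}.$$

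*Proof.* For the first claim, apply (3.2) to $n_{r+1},\dots,n_1$ in turn.

For the second, average over the $c_t$ with $t\notin\mathcal I$ and apply Cauchy–Schwarz. It remains to bound
$$\mathbf E\prod_{t\in\mathcal I}\vartheta(c_tm_t)\prod_{t\notin\mathcal I}\vartheta(c_tm_t)\vartheta(c_t'm_t),$$
where $c'_t$ is an independent copy of $c_t$. By (3.2), this is $\ll\prod_{t\notin\mathcal I}(1+L\Pr(c_t=c_t'))\ll1$. ∎

### 6.3. Conclusion

*Proof of Proposition 2.4.* By Lemmas 6.1 and 6.2 and the properties of $\Phi$, there is a constant $c_0>0$, independent of $\varepsilon$ and $\eta$, such that
$$\mathbf E\,1_{\mathcal G\cap\mathcal T}\mathcal W\ge c_0-O(\eta)-o(1). \tag{6.2}$$
Here we removed the complement of $\mathcal T$ using Lemma 6.2 with $\mathcal I=\emptyset$.

For each $t$ and $\nu$, let $E_{t,\nu}$ be the event that $\mathcal T$ holds, $\beta x_t\in C_\nu$ and $\Theta_\nu^t\le4\eta$. For fixed $c_t$, the variable $m_t$ meets $O(LW^{v-1}/\mathcal L)$ cells. Lemmas 3.2 and 3.5(iii) therefore give
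$$\mathbf E\,1_{E_{t,\nu}}\vartheta(x_t)\ll\eta .$$
By Lemma 6.2, $\mathbf E\,1_{E_{t,\nu}}\mathcal W\ll\eta^{1/2}$. Fix $\eta$ so small that the left side of (6.2) is still at least $c_0/2$ after all these events are removed.

On the remaining event, whenever $\mathcal W\ne0$, each of the $r+1$ numbers $\beta x_t$ is a shifted prime whose colour belongs to $\mathcal S$. Two of them have the same colour. Thus for some fixed $\nu$ and $s<t$, the event
$$E=\mathcal T\cap\{\beta x_s,\beta x_t\in C_\nu,\ \Theta_\nu^{s,t}\ge2\eta\}$$
satisfies $\mathbf E\,1_E\mathcal W\gg1$. Lemma 6.2 with $\mathcal I=\{s,t\}$ now gives
$$S^{(2)}\ge2\eta\,\mathbf E\,1_E\vartheta(x_s)\vartheta(x_t)\gg1,$$
with a constant independent of $\varepsilon$. ∎

This completes the proof of Theorem 1.5, and hence of Theorems 1.1 and 1.2.
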